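\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On faithful representations of\\ Kiselman's semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of Kudryavtseva and
Mazorchuk that Kiselman's semigroup $\mathrm{K}_n$ embeds into the monoid
of $n\times n$ matrices with non-negative integer entries, and that the
size $n$ is optimal. We show that an element of $\mathrm{K}_n$ is
determined by the strictly decreasing subsequences of a word representing
it, and write down explicit matrices which record these subsequences as
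binary digits.
\end{abstract}

\section{Introduction}\label{s1}

Fix $n\geq 1$. {\em Kiselman's semigroup} $\mathrm{K}_n$ is the monoid
with generators $a_1,\dots,a_n$ and defining relations
\begin{equation}\label{rel}
a_i^2=a_i\quad(1\leq i\leq n),\qquad
a_ia_ja_i=a_ja_ia_j=a_ja_i\quad(1\leq i<j\leq n).
\end{equation}
The monoid $\mathrm{K}_3$ comes from convexity theory, and Kiselman
\cite{Ki} realized it by $3\times3$ matrices with non-negative integer
entries. The general definition is due to Ganyushkin and Mazorchuk.
Kudryavtseva and Mazorchuk \cite[Subsection~11.1]{KM} proved that, for
every $n$, the monoid $\mathrm{K}_n$ has an explicit faithful
representation by $n\times n$ matrices with non-negative integer entries,
and has no faithful representation of smaller dimension. (As explained in
\cite{KM}, the result had earlier been announced without proof.)

The proof of faithfulness in \cite{KM} has four stages. Uniqueness of a
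canonical form is deduced from a confluence argument and the Diamond
Lemma. Two deletion properties are then obtained by following individual
letters through the reduction process; the second of them,
\cite[Proposition~29]{KM}, carries most of the difficulty. An induction on
$n$ gives a faithful representation over a polynomial ring, and finally
the variables are specialized to integers. Later work builds on this
machinery. The faithful non-linear action of $\mathrm{K}_n$ found by
Collina and D'Andrea \cite{CD} rests on the canonical form theorem and a
further study of reductions, and the recent enumeration of $\mathrm{K}_n$
by D'Andrea and Stella \cite{DS} uses the second deletion property.

In this paper we replace all four stages by one observation: two different
canonical words never have the same strictly decreasing subsequences, and
this can be seen at the first place where the words differ. We recall the
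easy fact that canonical words exist (Section~\ref{s2}), prove the
observation (Section~\ref{s3}), and note that a weighted count of the
{\em missing} decreasing subsequences changes linearly when a letter is
appended. This gives the faithful representation
(Subsection~\ref{s4.1}). Uniqueness of the canonical form and finiteness
of $\mathrm{K}_n$ are not used, and come out as corollaries. We finish
with the lower bound for the dimension (Subsection~\ref{s4.2}). No result
from the literature is needed in the proofs.

Several of the ingredients are not new. Canonical words and the shape of
the matrices are taken from \cite{KM}. Comparing words through their
subsequences goes back to Simon \cite{Si}, and was used by Ashikhmin,
Volkov and Zhang \cite{AVZ} to describe the identities of $\mathrm{K}_n$.
Marking a position in a word by leftmost and rightmost embeddings of
subsequences, as in Lemma~\ref{mark}, is a standard device in that theory,
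see for example \cite{FK}. Maximal {\em lengths} of strictly decreasing
subsequences govern the stylic monoid of Abram and Reutenauer \cite{AR},
which is a quotient of $\mathrm{K}_n$ by \cite{Vo}, and Aird and Ribeiro
\cite{AiR} used them to represent that monoid faithfully by tropical
matrices.

\section{Canonical words}\label{s2}

All words are over the alphabet $\{a_1,\dots,a_n\}$, and $e$ stands both
for the empty word and for the unit of $\mathrm{K}_n$. As in \cite{KM}, a
word is {\em canonical} if, for every $i$, any two occurrences of $a_i$ in
it are separated both by some $a_j$ with $j>i$ and by some $a_k$ with
$k<i$.

\begin{lemma}\label{exist}
Every element of $\mathrm{K}_n$ is represented by at least one canonical
word.
\end{lemma}

\begin{proof}
Let $x\in\mathrm{K}_n$ satisfy $xa_i=x$, and let $k\leq i$. Then $xa_k$
has the same property, since \eqref{rel} gives
$xa_ka_i=xa_ia_ka_i=xa_ia_k=xa_k$. Starting from $x=a_i$ and appending one
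letter at a time, we get
\begin{equation}\label{red1}
a_iua_i=a_iu\quad\text{if $u$ contains no $a_j$ with $j>i$.}
\end{equation}
Symmetrically, $a_ix=x$ and $k\geq i$ give
$a_ia_kx=a_ia_ka_ix=a_ka_ix=a_kx$, whence
\begin{equation}\label{red2}
a_iua_i=ua_i\quad\text{if $u$ contains no $a_j$ with $j<i$.}
\end{equation}
Thus a word which is not canonical can be shortened without changing its
value in $\mathrm{K}_n$. Hence any shortest representative is canonical.
\end{proof}

\begin{remark}
The rules \eqref{red1} and \eqref{red2} are essentially
\cite[Lemma~1]{KM}, and Lemma~\ref{exist} is the easy part of
\cite[Theorem~6]{KM}.
\end{remark}

\section{Decreasing quasi-subwords}\label{s3}

We write $u\preceq w$, and call $u$ a {\em quasi-subword} of $w$, if $u$
is obtained from $w$ by erasing some (possibly none) of the letters. A
word $a_{i_1}a_{i_2}\dots a_{i_m}$, $m\geq0$, is {\em decreasing} if
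$i_1>i_2>\dots>i_m$. For all words $\alpha,\beta,p,q$ we have
\begin{equation}\label{split}
\alpha a_i\npreceq p\ \text{ and }\ a_i\beta\npreceq q
\quad\Longrightarrow\quad \alpha a_i\beta\npreceq pq,
\end{equation}
because an embedding of $\alpha a_i\beta$ into $pq$ has to send the middle
letter $a_i$ either into $p$ or into $q$.

Each position in a canonical word can be marked, from either side, by a
decreasing word:

\begin{lemma}\label{mark}
Let $pa_iq$ be a canonical word.
\begin{enumerate}[(i)]
\item\label{mark.1} There is $\alpha\preceq p$ such that $\alpha a_i$ is
decreasing and $\alpha a_i\npreceq p$.
\item\label{mark.2} There is $\beta\preceq q$ such that $a_i\beta$ is
decreasing and $a_i\beta\npreceq q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{mark.1} we use induction on the length of $p$. If $a_i$ does
not occur in $p$, take $\alpha=e$. Otherwise, since $pa_iq$ is canonical,
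the last $a_i$ of $p$ is followed in $p$ by some $a_k$ with $k>i$. So
$p=p'a_kp''$, where $a_i$ does not occur in $a_kp''$. The inductive
assumption, applied to this occurrence of $a_k$, gives $\alpha'\preceq p'$
such that $\alpha=\alpha'a_k$ is decreasing and $\alpha\npreceq p'$. Then
$\alpha\preceq p$, and $\alpha a_i$ is decreasing. Since every $a_i$ of
$p$ lies in $p'$ and $\alpha\npreceq p'$, we have $\alpha a_i\npreceq p$.

Reading words backwards and replacing each $a_k$ by $a_{n+1-k}$ preserves
canonical words, decreasing words and the relation $\preceq$. This
symmetry turns \eqref{mark.1} into \eqref{mark.2}.
\end{proof}

The next statement is the key step of the paper.

\begin{proposition}\label{separate}
If $u$ and $v$ are different canonical words, then some decreasing word is
a quasi-subword of exactly one of them.
\end{proposition}

\begin{proof}
If one word is a prefix of the other, say $v=ua_iq$, then the word
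$\alpha a_i$ from Lemma~\ref{mark}\eqref{mark.1} is a quasi-subword of $v$
and not of $u$. Otherwise, exchanging $u$ and $v$ if necessary, we can
write
\begin{displaymath}
u=pa_j\,u',\qquad v=pa_i\,v',\qquad j>i.
\end{displaymath}
Apply both parts of Lemma~\ref{mark} to $v$, and the first part to $u$. We
get words $\alpha\preceq p$, $\beta\preceq v'$ and $\gamma\preceq p$ such
that $\alpha a_i$, $a_i\beta$ and $\gamma a_j$ are decreasing and
\begin{displaymath}
\alpha a_i\npreceq p,\qquad a_i\beta\npreceq v',\qquad
\gamma a_j\npreceq p.
\end{displaymath}
As $i\neq j$, we also have $\alpha a_i\npreceq pa_j$ and
$\gamma a_j\npreceq pa_i$. There are two cases.
\begin{enumerate}
\item $a_i\beta\npreceq u'$. The decreasing word $\alpha a_i\beta$ is a
quasi-subword of $v$. By \eqref{split} it is not a quasi-subword of $u$,
since $\alpha a_i\npreceq pa_j$ and $a_i\beta\npreceq u'$.
\item $a_i\beta\preceq u'$. The word $\gamma a_ja_i\beta$ is decreasing,
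as $j>i$, and is a quasi-subword of $u$. By \eqref{split} it is not a
quasi-subword of $v$, since $\gamma a_j\npreceq pa_i$ and
$a_ja_i\beta\npreceq v'$.\qedhere
\end{enumerate}
\end{proof}

\section{Matrix representations of $\mathrm{K}_n$}\label{s4}

\subsection{A faithful representation of dimension $n$}\label{s4.1}

Set $t_i=2^{2^{i-1}}$. Let $B_i$ be the $n\times n$ matrix obtained from
the identity matrix by replacing its $i$-th column with the column
consisting of $i$ zeros followed by $n-i$ entries $t_i$. For a row vector
$x=(x_1,\dots,x_n)$, passing from $x$ to $xB_i$ changes only the $i$-th
coordinate, by the rule
\begin{equation}\label{update}
x_i\ \longmapsto\ t_i(x_{i+1}+\dots+x_n).
\end{equation}

\begin{lemma}\label{hom}
There is a monoid homomorphism
$\rho_n:\mathrm{K}_n\to\mathrm{Mat}_{n\times n}(\mathbb{Z})$ such that
$\rho_n(a_i)=B_i$ for all $i$.
\end{lemma}

\begin{proof}
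The right-hand side of \eqref{update} does not involve $x_i$, so
$B_i^2=B_i$. Let $i<j$, and apply to $x$, factor by factor, any one of
$B_iB_jB_i$, $B_jB_iB_j$ and $B_jB_i$. Only the coordinates $i$ and $j$
can change. The first factor $B_j$ sets the $j$-th coordinate to
$x'_j=t_j(x_{j+1}+\dots+x_n)$, and later factors keep this value. The last
factor $B_i$ comes after this $B_j$, so the final $i$-th coordinate is
$t_i\bigl(x'_j+\sum_{k>i,\,k\neq j}x_k\bigr)$. Hence the three products
coincide, and the relations \eqref{rel} hold.
\end{proof}

Define the {\em weight} of a decreasing word $a_{i_1}\dots a_{i_m}$ as
\begin{displaymath}
t_{i_1}\cdots t_{i_m}=2^{\,2^{i_1-1}+\dots+2^{i_m-1}}.
\end{displaymath}
The weights of different decreasing words are different powers of $2$. For
a word $w$, let $N_i(w)$ be the set of decreasing words which end with
$a_i$ and are {\em not} quasi-subwords of $w$. Let $h_i(w)$ be the sum of
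their weights, and put $h(w)=(h_1(w),\dots,h_n(w))$. The binary expansion
of $h_i(w)$ determines $N_i(w)$. Therefore {\em the vector $h(w)$
determines the set of decreasing quasi-subwords of $w$}.

\begin{lemma}\label{count}
For every word $w$ we have $h(w)=h(e)\rho_n(w)$.
\end{lemma}

\begin{proof}
It suffices to show that $h(wa_i)=h(w)B_i$. For $j\neq i$ we clearly have
$N_j(wa_i)=N_j(w)$. Further, $\delta a_i\npreceq wa_i$ if and only if
$\delta\npreceq w$, and such a word $\delta$ is non-empty. Hence
\begin{displaymath}
N_i(wa_i)=\{\delta a_i\,:\,\delta\in N_{i+1}(w)\cup\dots\cup N_n(w)\}.
\end{displaymath}
The union is disjoint, so $h_i(wa_i)=t_i(h_{i+1}(w)+\dots+h_n(w))$. This
is the rule \eqref{update}.
\end{proof}

We can now prove the theorem of Kudryavtseva and Mazorchuk.

\begin{theorem}\label{main}
The map $\rho_n$ is a faithful representation of $\mathrm{K}_n$ by
$n\times n$ matrices with non-negative integer entries.
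\end{theorem}

\begin{proof}
The matrices $B_i$, and hence their products, have non-negative integer
entries. Take two elements of $\mathrm{K}_n$ with the same image and, by
Lemma~\ref{exist}, represent them by canonical words $u$ and $v$. By
Lemma~\ref{count} we have $h(u)=h(v)$, so $u$ and $v$ have the same
decreasing quasi-subwords. Proposition~\ref{separate} gives $u=v$.
\end{proof}

The same argument yields some additional information.

\begin{corollary}\label{extra}
\begin{enumerate}[(i)]
\item\label{extra.1} Two words are equal in $\mathrm{K}_n$ if and only if
they have the same decreasing quasi-subwords. In particular,
$\mathrm{K}_n$ is finite.
\item\label{extra.2} Every element of $\mathrm{K}_n$ is represented by
exactly one canonical word.
\item\label{extra.3} All entries of all matrices in $\rho_n(\mathrm{K}_n)$
are smaller than $2^{2^n}$.
\end{enumerate}
\end{corollary}

\begin{proof}
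By Lemma~\ref{count}, words which are equal in $\mathrm{K}_n$ have the
same vector $h$, and hence the same decreasing quasi-subwords. Together
with Lemma~\ref{exist} and Proposition~\ref{separate}, this gives
\eqref{extra.1} and \eqref{extra.2}. The coordinates of $h(e)$ are
positive integers, so by Lemma~\ref{count} no entry in the $i$-th column
of $\rho_n(w)$ exceeds $h_i(w)$. The latter is a sum of different powers
$2^m$ with $0\leq m<2^n$, which gives \eqref{extra.3}.
\end{proof}

\begin{remark}
After reversing the order of the basis, $\rho_n$ becomes the
specialization $\xi_{k,l}\mapsto t_{n+1-l}$ of the polynomial
representation $\kappa_n$ from \cite[Subsection~11.1]{KM}. So
Theorem~\ref{main} also shows that $\kappa_n$ is faithful. The proof of
Lemma~\ref{hom} is the verification made in \cite{CD} for general update
maps, and Lemma~\ref{count} is a weighted variant of the well-known
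recursion for counting distinct subsequences. Counting the missing words,
rather than the present ones, removes the constant term from that
recursion and keeps the dimension equal to $n$.
\end{remark}

\begin{remark}
Taking all $t_i=1$ gives, up to the order of the basis, Kiselman's
representation from \cite[Section~5]{KM}. It is observed there that this
representation does not distinguish the canonical words
$u=a_3a_4a_2a_1a_3a_2$ and $v=a_3a_2a_4a_3a_1a_2$. For this pair the proof
of Proposition~\ref{separate} has $p=a_3$, $\alpha=\gamma=e$ and
$\beta=a_1$. The second case applies and produces $a_4a_2a_1$, which is a
quasi-subword of $u$ only.
\end{remark}

\subsection{Minimality of the dimension}\label{s4.2}

In \cite{KM} the lower bound is derived from the nilpotency class of
$a_1a_2\cdots a_n$. It can also be read off from a chain of idempotents.

\begin{proposition}\label{lower}
If $\sigma$ is a faithful representation of $\mathrm{K}_n$ on a vector
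space $V$ over any field, then $\dim V\geq n$.
\end{proposition}

\begin{proof}
Put $f_0=e$ and $f_k=a_ka_{k-1}\cdots a_1$ for $1\leq k\leq n$. By
\eqref{red2} we have $a_if_k=f_k$ for all $i\leq k$. Hence
\begin{displaymath}
f_k^2=f_k,\qquad f_{k-1}f_k=f_k,\qquad f_kf_{k-1}=a_kf_{k-1}^2=f_k.
\end{displaymath}
Also $f_k\neq f_{k-1}$, because the relations \eqref{rel} preserve the set
of letters of a word. Let $V_k$ be the image of $\sigma(f_k)$. The second
equality gives $V_k\subseteq V_{k-1}$. If $V_k=V_{k-1}$, then the
projection $\sigma(f_k)$ is the identity on $V_{k-1}$, so
$\sigma(f_{k-1})=\sigma(f_k)\sigma(f_{k-1})=\sigma(f_k)$, contrary to
faithfulness. Thus $V_0\supsetneq V_1\supsetneq\dots\supsetneq V_n$, and
$\dim V\geq n$.
\end{proof}

\end{document}
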